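\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ss}{{\mathcal S}^{\sharp}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}

\begin{document}
\title[]{On the twisted degree and internal shift \\ of $L$-functions of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kaczorowski and Perelli proved that, under suitable hypotheses, the twists by characters modulo a square-free $D\equiv1\pmod q$ preserve degree and internal shift of an $L$-function of degree 2 and conductor $q$. We remove their saturation hypothesis and replace the congruence by a condition satisfied by almost all $D$. For odd primes $D$ and large integers $q$ this condition is necessary and sufficient: when it fails, the twists can have any degrees greater than 2 and any internal shifts. With no hypothesis on local factors, invariance holds for all functions of integer conductor $q$ and all primitive characters exactly when $q\leq4$.

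\section{Introduction}

Let
\[
F(s)=\sum_{n=1}^\infty \frac{a(n)}{n^s}\qquad\text{and}\qquad F^\chi(s)=\sum_{n=1}^\infty\frac{a(n)\chi(n)}{n^s}
\]
be a function of the extended Selberg class $\Ss$ and its twist by a Dirichlet character, and suppose that $F^\chi$ also lies in $\Ss$. Kaczorowski and Perelli \cite{I} asked how the invariants of the two functions are related, and suggested that the degrees should always agree. In this paper we study when this is true in degree 2.

\smallskip
The class $\Ss$ consists of the non-zero Dirichlet series $F$, absolutely convergent for $\si>1$, such that $(s-1)^mF(s)$ is entire of finite order for some $m$ and
\begin{equation}\label{FE}
\gamma(s)F(s)=\omega\overline\gamma(1-s)\overline F(1-s),\qquad \gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
\end{equation}
with $|\omega|=1$, $Q>0$, $\lambda_j>0$, $\Re\mu_j\geq0$. Its degree, conductor and internal shift are
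\[
d_F=2\sum\lambda_j,\qquad q_F=(2\pi)^{d_F}Q^2\prod\lambda_j^{2\lambda_j},\qquad \theta_F=\frac2{d_F}\Im\sum\mu_j .
\]
Following \cite{I}, $F$ {\it splits polynomially} at $p$ if $F(s)=F_p(s)\sum_{p\nmid n}a(n)n^{-s}$, where $1/F_p(s)$ is a polynomial in $p^{-s}$ with constant term 1. It is {\it saturated} (mod $D$) if, for every $M$, each reduced class (mod $D$) contains an $n$ coprime to $M$ with $a(n)\neq0$. We write $\chi^*$ for the primitive character inducing $\chi$.

\smallskip
Call a positive integer $D$ {\it rigid} for $q>0$ if the following holds. {\sl Whenever $F\in\Ss$ has degree $2$ and conductor $q$, splits polynomially at every $p|D$, and $F^{\chi^*}\in\Ss$ for every $\chi$ {\rm(mod $D$)}, all these twists have degree $2$ and internal shift $\theta_F$.} The theorem of \cite{I} gives this conclusion when $q$ is an integer, $D$ is square-free, $D\equiv1\pmod q$ and $F$ is saturated (mod $D$). The sequel \cite{II} computes the conductors of the twists under the same hypotheses, for local factors of degree 2. We know of no earlier result on the twisted degree and internal shift without these restrictions.

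\smallskip
Let $\G_q$ be the group of transformations of $\RR\cup\{\infty\}$ generated by
\[
Tx=x+1\qquad\text{and}\qquad Rx=1/(qx).
\]
A reduced fraction $a/D$ is {\it linked} if $\delta(a/D)\in D^{-1}\ZZ$ for some $\delta\in\G_q$ with $\delta\infty\neq\infty$. We say that $D$ is {\it admissible} for $q$ if some reduced fraction $a/D$ is linked.

\medskip
{\bf Theorem 1.} {\sl Let $q$ be any positive real number. Every square-free $D$ which is admissible for $q$ is rigid for $q$.}

\medskip
{\bf Corollary.} {\sl Let $q$ be rational, with numerator $q_1$. Then every square-free $D\equiv0,\pm1,\pm2\pmod{q_1}$ is rigid for $q$. Moreover, the rigid integers, square-free or not, have density $1$, and the rigid primes have density $1$ among the primes.}

\medskip
Thus saturation is never needed, and for almost all $D$ neither the congruence nor square-freeness is needed. One would like to conclude that every $D$ is rigid, but this is false. Call an equation of the form \eqref{FE} {\it large} if all $\Re\mu_j>0$ and either its degree is greater than 2, or its degree is 2 and $Q$ is sufficiently large in terms of the $\lambda_j$, the $\mu_j$, and the conductor $q$ and the modulus under consideration. Every pair $(d,\theta)$ with real $d\geq2$ occurs as degree and internal shift of a large equation.

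\medskip
{\bf Theorem 2.} {\sl There is an absolute constant $q_0$ with the following property. Let $q\geq q_0$ be an integer and let $p$ be an odd prime not admissible for $q$; for instance, any odd prime $p<q/2$ with $p\nmid q$. Assign a large functional equation to each non-principal $\chi$ {\rm(mod $p$)}. Then there is an entire $F\in\Ss$ of degree $2$, conductor $q$ and internal shift $0$, which splits polynomially at $p$ and is saturated {\rm(mod $p$)}, such that each of these $F^\chi$ belongs to $\Ss$ and satisfies the equation assigned to $\chi$.

In particular, for integers $q\geq q_0$ an odd prime is rigid if and only if it is admissible.}

\medskip
So the congruence cannot simply be deleted from the theorem of \cite{I}. Our last result concerns a single character and assumes nothing about local factors.

\medskip
{\bf Theorem 3.} {\sl Let $q$ be a positive integer and let $\chi$ be a primitive character {\rm(mod $D$)}, $D>1$.

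{\rm(i)} Let $q\leq4$. If $F\in\Ss$ has degree $2$ and conductor $q$, and $F^\chi\in\Ss$, then $F^\chi$ has degree $2$ and internal shift $\theta_F$.

{\rm(ii)} Let $q\geq5$ and $\max(q,D)\geq17$. For every large functional equation there is an entire $F\in\Ss$ of degree $2$, conductor $q$ and internal shift $0$ such that $F^\chi$ belongs to $\Ss$ and satisfies that equation.}

\medskip
Theorem 3 leaves out finitely many pairs $(q,\chi)$. Some must be excluded from (ii), since for $(q,D)=(5,4)$ the degree cannot increase. Our examples are not claimed to have a full Euler product, so the question remains open here for the Selberg class itself. We also do not know whether a fixed integer $q$ can have infinitely many non-admissible $D$; this resembles the problem studied in \cite{CS}.

\smallskip
Theorem 1 starts from the transformation formula for linear twists of \cite{KP15}, which we prove in a form suited to our purpose. Iteration of such formulae appears in \cite{I} and \cite{KPR}. The new point is that $a/D$ need not be equivalent to $0$: a relation between two fractions suffices, if one compares the second terms of the asymptotic expansions. Saturation is replaced by the non-vanishing of Gauss sums over subgroups, a subject treated in \cite{Ev} and \cite{DGV}. The examples use the abundance of Hecke's modular forms for $q>4$ \cite{He}, and are akin to the Fourier non-uniqueness results of \cite{KNS}.

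\section{Notation}

We write $s=\si+it$, $e(x)=e^{2\pi ix}$, $\overline F(s)=\overline{F(\overline s)}$ and $F(s,x)=\sum a(n)e(-nx)n^{-s}$, and $\tau(\chi)$ is the Gauss sum. The {\it type} of $F$ is $(d_F,\theta_F)$. Equation \eqref{FE} reads $F(s)=\Delta(s)\overline F(1-s)$. With $X=t/2\pi$, Stirling's formula gives, for bounded $\si$ and $t\to+\infty$,
\begin{equation}\label{stir}
\Delta(s)=\omega^*q_F^{1/2-s}X^{d_F(1/2-s-i\theta_F)}e^{id_Ft}\big(1+O(1/t)\big),\qquad |\omega^*|=1.
\end{equation}
We use the following result of Kaczorowski and Perelli \cite{KP99}, \cite{KP11}.

\smallskip
(KP) {\sl If $F\in\Ss$ has $d_F<2$, then either $F$ is a Dirichlet polynomial, or $a(n)n^{i\theta}$ is periodic for some real $\theta$.}

\smallskip
In proving invariance we allow the pole to be anywhere on $\si=1$. Imaginary shifts of $s$ then preserve the class and commute with twisting, so we may assume $\theta_F=0$.

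\smallskip
Let $\mathcal P$ be the ring of finite sums $\sum c_\xi\xi^{-s}$ with real $\xi>0$. For $d\geq2$ let $\M_{d,\theta}$ be the $\mathcal P$-module generated by the functions of type $(d,\theta)$, and let $\M$ be the sum of these modules. For $G=\sum P_jG_j\in\M_{d,\theta}$, with $G_j$ of type $(d,\theta)$ and conductor $q_j$, put
\[
G^\flat(s)=\sum_jP_j(s)\omega_j^*q_j^{1/2-s}\overline{G_j}(1-s)=\sum_\xi b^\flat(\xi)\xi^{s-1}\qquad(\si<0).
\]
Here $\xi$ runs over a finite union of dilates of $\mathbb N$. To a series $G(s)=\sum b(\xi)\xi^{-s}$ and an integer $k\geq0$ we attach the distributions
\[
f_{G,k}(x)=\sum b(\xi)\xi^{-k}e(-\xi x),\qquad f_G=f_{G,0}.
\]

A word in $T^{\pm1}$ and $R$ is {\it even} or {\it odd} according to its number of letters $R$. The even words are generated by $T$ and $V=RTR$, where $Vx=x/(1+qx)$. On fractions $a/c$ they act through
\[
T^k(a,c)=(a+kc,c),\qquad V^l(a,c)=(a,c+lqa).
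\]
If $q>1$ is an integer, it follows that the only words fixing $\infty$ are the integer translations. A {\it cusp} is a real point in the orbit of $\infty$. A rational cusp is linked, being fixed by a conjugate of $T$.

\smallskip
A {\it weight} is a function $W\in C_c^\infty(0,\infty)$, and $\widetilde W$ is its Mellin transform. A family of weights is {\it bounded} if it has a common compact support and the derivatives of each order are uniformly bounded. Given $d>2$ and $\xi>0$, we put $Z=X^{1-d}$ and test a distribution $\phi$ by
\[
I_t(\phi,W)=\int\phi(z)\Big(\frac zZ\Big)^{it}W\Big(\frac zZ\Big)\frac{dz}z,\qquad
J_Y(\phi,W)=\int\phi\Big(\frac1w\Big)e(-\xi w)W\Big(\frac wY\Big)\frac{dw}Y,
\]
where $t,Y\to+\infty$.

\smallskip
Finally, $L^2=L^2(\RR/\ZZ)$ and all other $L^2$-spaces are regarded as real Hilbert spaces. For $h\in L^2$ and primitive $\chi$ (mod $D$) we put
\[
F_h(s)=\sum_{n=1}^\infty\widehat h(n)n^{1/2-s},\qquad h_\chi(x)=\frac1{\tau(\overline\chi)}\sum_{a\,(\mathrm{mod}\,D)}\overline\chi(a)h(x+a/D).
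\]
The series converges absolutely for $\si>1$, and $F_{h_\chi}=F_h^\chi$.

\section{Lemmas}

We shall repeatedly use the following fact. If finitely many absolutely convergent series satisfy
\begin{equation}\label{ap}
\sum_\theta t^{-i\theta}\sum_\xi c_\theta(\xi)\xi^{it}\to0\qquad(t\to+\infty),
\end{equation}
then all $c_\theta(\xi)$ vanish. To see this, average against $\xi^{-it}$ over $[U,U+\sqrt U]$ to get $\sum_\theta c_\theta(\xi)U^{-i\theta}\to0$, and then average over $\log U$.

\begin{lem}\label{L1}
The function $G^\flat$ depends only on $G\in\M_{d,\theta}$, and vanishes only if $G=0$. The sum of the modules $\M_{d,\theta}$ is direct. If $0\neq G\in\M_{2,\theta}$, then $\sum|b^\flat(\xi)|\xi^{-1/4}=\infty$.
\end{lem}

{\it Proof.} By \eqref{stir}, for fixed $\si<0$ we have
\begin{equation}\label{asy}
G(s)=X^{d(1/2-s-i\theta)}e^{idt}\big(G^\flat(s)+O(1/t)\big),
\end{equation}
so $G$ determines $G^\flat$ by \eqref{ap}. Hence every linear relation among given $G_1,\dots,G_r$ of type $(d,\theta)$, over the quotient field of $\mathcal P$, also holds among the $G_j^\flat$. The operation $H(s)\mapsto\overline H(1-s)$ preserves that field and sends each $G_j^\flat$ to a non-zero multiple of $G_j$. The two spaces of relations therefore have the same dimension, and so they coincide. This proves the first assertion. The second follows from \eqref{asy} and \eqref{ap}, starting with the largest degree.

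For the third, $\sum\overline{b^\flat(\xi)}\xi^{-s}=\overline{G^\flat}(1-s)$ is a non-zero element of $\M_{2,\theta}$. By \eqref{asy} its Lindel\"of function equals $1-2\si$ for $\si<0$, hence by convexity it is at least $1/2$ at $\si=1/4$. This excludes absolute convergence there. \qed

\begin{lem}\label{L2}
Let $G(s)=\sum b(m)m^{-s}$ have type $(2,\theta)$ and conductor $q$, and let $k\geq0$, $N\geq1$. If $L$ is large enough, then for $x>0$
\[
f_{G,k}(x)=\sum_{0\leq l<L}c_{k,l}\,x^{2k+l-1+2i\theta}\sum_{m=1}^\infty\frac{\overline{b(m)}}{m^{k+l+2i\theta}}e\Big(\frac m{qx}\Big)+U(x)+E(x).
\]
Here $U$ is a finite sum of terms $cx^\rho\log^jx$, $E\in C^N(0,\infty)$ and $E(x)\ll x^N$. For $k=0$ the term $l=0$ is $-ix^{2i\theta-1}\sum b^\flat(\xi)\xi^{-2i\theta}e(\xi/x)$.
\end{lem}

{\it Proof.} Put $\Phi(s)=\Gamma(s)(2\pi i)^{-s}$ and $\Psi(s)=\Gamma(1-s)(-2\pi i)^{s-1}$. On vertical lines both decay exponentially as $t\to-\infty$, while as $t\to+\infty$
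\[
\Phi(s)\sim X^{s-1/2}e^{-i(t+\pi/4)},\qquad \Psi(s)\sim X^{1/2-s}e^{i(t+\pi/4)}.
\]
As distributions on the positive axis,
\begin{equation}\label{mel}
f_{G,k}(x)=\frac1{2\pi i}\int_{(2)}\Phi(s)G(s+k)x^{-s}ds,\qquad \frac1{2\pi i}\int_{(c)}\Psi(s)y^sds=ye(y)\quad(c<1).
\end{equation}
Move the first integral to a line $\si=-N'$ with $N'>N+k$, $N'\notin\ZZ$. The residues go into $U$. Now apply the functional equation. Since $\Psi(s+1)=2\pi i\Psi(s)/s$, Stirling's series gives on this line
\[
\Phi(s)\Delta(s+k)=q^{-s}\sum_{0\leq l<L}c'_{k,l}\Psi(s+2k+l+2i\theta)+O\big((1+|t|)^{1/2+N'-L}\big),
\]
with $c'_{0,0}=-i\omega^*q^{1/2}$. For $L>N'+N+2$ the error term contributes $E$. In the $l$-th term move the line further left, to $\si<1-2k-l$; the residues again go into $U$. Then expand $\overline G(1-s-k)$ and use the second formula in \eqref{mel}. \qed

\begin{lem}\label{L3}
Let $F$ have type $(2,0)$ and conductor $q$. Let $x\in\RR$, and let $\delta$ be a word in whose action on $x$ the letter $R$ is never applied at $0$. Write
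\[
\delta(x+z)=x'\pm\frac{Az}{1+Bz}\quad(A>0),\qquad G(s)=F(s,x),
\]
and let $H(s)$ be $A^{-s}F(s,x')$ if $\delta$ is even and $A^{-s}\overline{F(\overline s,x')}$ if $\delta$ is odd. For every $N$ we have, near $z=0$,
\begin{equation}\label{rel}
f_G(z)=\sum_{0\leq k<K}j_k(z)f_{H,k}\Big(\frac z{1+Bz}\Big)+E(z),
\end{equation}
where $E\in C^N$, the $j_k$ are analytic, and $j_0(z)=\kappa/(1+Bz)$ with $\kappa\neq0$.
\end{lem}

{\it Proof.} By Lemma \ref{L2}, applied to $F$ for $y>0$ and to $\overline F$ for $y<0$, near any point $y\neq0$
\[
f_{F,k}(y)=\sum_lc_{k,l}^\pm\,y^{2k+l-1}\overline{f_{F,k+l}(Ry)}+(\text{a $C^N$ function}),\qquad c_{0,0}^\pm\neq0.
\]
Also $f_{F,k}(Ty)=f_{F,k}(y)$. Applying these formulae letter by letter gives \eqref{rel}. The function $j_0$ is a non-zero constant times $\prod y_i(z)^{-1}$, where the $y_i(z)$ are the points at which $R$ is applied. By the chain rule $\prod(qy_i(z)^2)^{-1}=A(1+Bz)^{-2}$, which gives the shape of $j_0$. \qed

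\begin{lem}\label{L4}
Let $G\in\M_{d',\theta}$. The following hold for every $N$, uniformly for $W$ in a bounded family.

{\rm(i)} If $d'<d$, then $I_t(f_{G,k},W)\ll t^{-N}$. If $d'=d$, then $I_t(f_{G,k},W)\ll X^{(d-1)/2-dk}$ and
\[
I_t(f_G,W)=e^{i(d-1)t-i\pi/4}X^{(d-1)/2}\Big(X^{-id\theta}\sum_\xi b^\flat(\xi)\xi^{it-1}W(\xi)+O(1/t)\Big).
\]

{\rm(ii)} If $d'=2$, then $J_Y(f_{G,k},W)\ll1/Y$ for $k\geq1$, and
\[
J_Y(f_G,W)=\int\big(\alpha(\xi)w+\beta(\xi)\big)w^{-2i\theta}W\Big(\frac wY\Big)\frac{dw}Y+O(1/Y),
\]
where $\alpha(\xi)=-ib^\flat(\xi)\xi^{-2i\theta}$ and $\sum_\xi|\beta(\xi)|\xi^{-\si}<\infty$ for $\si>0$.

{\rm(iii)} If $E\in C^N$ near $0$, then $I_t(E,W)\ll t^{-N}$ and $J_Y(E,W)\ll Y^{-N}$.
\end{lem}

{\it Proof.} (i) By \eqref{mel},
\[
I_t(f_{G,k},W)=\frac1{2\pi i}\int_{(2)}\Phi(s)G(s+k)Z^{-s}\widetilde W(it-s)\,ds.
\]
Move the line to $\si<-k$ and write $s=it+u$, with $t$ now the parameter of $I_t$. The residues and the range $|u|>t^{1/3}$ contribute $O(t^{-N})$. In the remaining range, Stirling's formula shows that $\Phi(s)G(s+k)Z^{-s}$ equals
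\[
e^{i(d'-1)t-i\pi/4}X^{(d'-1)/2+(d-d')s-d'k-id'\theta}\Big(G^\flat(s+k)+O\Big(\frac{1+|u|^2}t\Big)\Big).
\]
If $d'<d$, take $\si$ very negative. If $d'=d$, the bound follows at once, and the formula follows by Mellin inversion.

(ii) Apply Lemma \ref{L2}, with $x=1/w$, to the generators occurring in $G$; multiplication by $\nu^{-s}$ replaces $x$ by $\nu x$. Repeated integration by parts shows that $U$ and all frequencies other than $\xi$ are negligible. The terms $l=0$ and $l=1$ give $\alpha$ and $\beta$. The coefficients in the term $l=1$ carry a factor $1/m$, whence the convergence.

(iii) For $I_t$ integrate by parts $N$ times. For $J_Y$ use Taylor's formula at $0$, and integrate by parts in the polynomial terms. \qed

\begin{lem}\label{L5}
Let $F$ have type $(2,0)$ and conductor $q$.

{\rm(i)} If $G\in\M$ is a linear combination of functions $F(s,x)$ with $x$ a cusp, then $G\in\M_{2,0}$.

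{\rm(ii)} Let $x\in\RR$ not be a cusp, and let $\delta\in\G_q$ satisfy $\delta\infty\neq\infty$. If $F(s,x)$ and $F(s,\delta x)$ belong to $\M$, then $F(s,x)\in\M_{2,0}$.
\end{lem}

{\it Proof.} We first test the right hand side of \eqref{rel}, assuming that $H\in\M$ and taking $N$ large. The substitution $z=Zy/(1-BZy)$ shows that the $k$-th term contributes $I_t(f_{H,k},W_k)$ to $I_t(f_G,W)$, where
\[
W_k(y)=j_k(z)(1-BZy)^{-1-it}W(z/Z).
\]
As $tZ=2\pi X^{2-d}\to0$, the $W_k$ form bounded families, and
\begin{equation}\label{W0}
W_0(y)=\kappa W(y)+i\kappa BtZ\,yW(y)+o(tZ)
\end{equation}
together with all derivatives. If all components of $H$ have degree 2, the substitution $w\mapsto w-B$ and Lemma \ref{L4} give
\[
J_Y(f_G,W)=\kappa e(\xi B)\sum_\theta\int\frac w{w+B}\big(\alpha^H_\theta(w+B)+\beta^H_\theta\big)(w+B)^{-2i\theta}W\Big(\frac wY\Big)\frac{dw}Y+O(1/Y).
\]
Here $\alpha^H_\theta=\alpha^H_\theta(\xi)$ and $\beta^H_\theta=\beta^H_\theta(\xi)$ belong to the component of $H$ in $\M_{2,\theta}$. Expanding in powers of $1/w$,
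\begin{equation}\label{J}
J_Y(f_G,W)=\kappa e(\xi B)\sum_\theta\int\big(\alpha^H_\theta w+\beta^H_\theta-2i\theta B\alpha_\theta^H\big)w^{-2i\theta}W\Big(\frac wY\Big)\frac{dw}Y+O(1/Y).
\end{equation}

(i) A cusp $x$ is sent to $0$ by a word which reaches $0$ only at its last step. Lemma \ref{L3} then applies with $H=A^{-s}F$ or $H=A^{-s}\overline F$, so $H\in\M_{2,0}$. Summing over the cusps, we find that $I_t(f_G,W)\ll t^{-N}$ for every $d>2$. By Lemma \ref{L4}(i), \eqref{ap} and Lemma \ref{L1}, the largest degree of a component of $G$ cannot exceed 2. Moreover, only $\theta=0$ occurs in \eqref{J}. Comparing with Lemma \ref{L4}(ii) we get $\alpha^G_\theta=0$ for $\theta\neq0$, and so $G\in\M_{2,0}$.

\smallskip
(ii) Since $x$ is not a cusp, Lemma \ref{L3} applies to any word representing $\delta$. We have $G,H\in\M$, and $B\neq0$ because $\delta\infty\neq\infty$. Suppose that the largest degree $d$ of a non-zero component of $G$ or $H$ exceeds 2. By \eqref{W0} and Lemma \ref{L4},
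\begin{equation}\label{diff}
I_t(f_{G-\kappa H},W)=i\kappa BtZ\,I_t(f_H,yW)+o\big(tZX^{(d-1)/2}\big).
\end{equation}
The right hand side is $o(X^{(d-1)/2})$. Hence, by Lemma \ref{L4}(i), \eqref{ap} and Lemma \ref{L1}, the components of degree $d$ of $G-\kappa H$ vanish. But then the left hand side of \eqref{diff} is $O(t^{-N})$, and so $I_t(f_H,yW)=o(X^{(d-1)/2})$. For the same reason the components of degree $d$ of $H$ vanish, and hence so do those of $G$. This is a contradiction.

All components therefore have degree 2. Compare \eqref{J} with Lemma \ref{L4}(ii), using a non-negative weight supported close to 1. The coefficients of each $Y^{1-2i\theta}$ and each $Y^{-2i\theta}$ must agree, so for all $\xi$ and $\theta$
\[
\alpha^G_\theta=\kappa e(\xi B)\alpha^H_\theta,\qquad \beta^G_\theta=\kappa e(\xi B)\big(\beta^H_\theta-2i\theta B\alpha^H_\theta\big).
\]
If $\theta\neq0$, the second equation shows that $\sum|\alpha_\theta^H(\xi)|\xi^{-1/4}<\infty$. By Lemma \ref{L1} we get $\alpha^H_\theta=0$, and then $\alpha_\theta^G=0$. Thus $G\in\M_{2,0}$. \qed

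\begin{lem}\label{L6}
Let $D=D_0D_1$, where $D_1$ is square-free and its prime factors exceed those of $D_0$. Let $\chi$ be a character {\rm(mod $D$)} whose component {\rm(mod $D_0$)} is primitive. Let $K$ be a subgroup of $(\ZZ/D\ZZ)^*$, and let $\mathcal A$ be a subset which maps onto $(\ZZ/D_0\ZZ)^*$. Then $\sum_{h\in K}\chi(h)e(ah/D)\neq0$ for some $a\in\mathcal A$.
\end{lem}

{\it Proof.} Suppose that all the sums vanish. If $D_1=1$, multiplying by $\chi(a)$ and summing over $a$ gives $|K|\tau(\chi)=0$, which is false. Otherwise write $D=pD'$, with $p$ the largest prime factor of $D$, and $e(n/D)=e(un/p)e(vn/D')$. Since $p\nmid D'\varphi(D)$, the numbers $e(j/p)$, $1\leq j<p$, are linearly independent over the field of the $D'\varphi(D)$-th roots of unity. Hence the subsums over $h\equiv1\pmod p$ vanish. These are sums of the same kind for the modulus $D'$ and the set $v\mathcal A$, and we conclude by induction. \qed

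\medskip
The last two lemmas serve to construct examples. For $q>4$ let
\[
\HH=\{h\in L^2:\ h(Rx)=\overline{h(x)}\ \text{a.e.}\},\qquad\Omega=(q^{-1/2},1-q^{-1/2}).
\]
Let $\mathcal W$ be the set of words $RT^{k_n}\cdots RT^{k_1}$ with $n\geq0$, $k_1\in\ZZ$ and $k_2,\dots,k_n\neq0$. For $h\in L^2$ define the periodic function $\mathcal Lh$ to be $\overline{h(Rx)}$ for $|x|<q^{-1/2}$ and $0$ on $\Omega$.

\begin{lem}\label{L7}
{\rm(i)} If $h\in\HH$ and $F_h\neq0$, then $F_h$ is an entire function in $\Ss$ of type $(2,0)$ and conductor $q$.

{\rm(ii)} Let $C\subset\Omega$ be compact. Then $\E=\sum_{n\geq0}\mathcal L^n$ is a bounded real-linear operator $L^2(C)\to\HH$, and $\E h_0=h_0$ on $\Omega$. The series $\sum_{\delta\in\mathcal W}|\delta'|$ converges uniformly on $C$, and for measurable $U\subset\RR/\ZZ$
\begin{equation}\label{mass}
\int_U|\E h_0|^2dx=\int_C|h_0(y)|^2\sum_{\delta\in\mathcal W,\ \delta y\in U}|\delta'(y)|\,dy.
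\end{equation}
\end{lem}

{\it Proof.} (i) The Poisson integral $P$ of $h$ on the upper half-plane satisfies $P(1/(q\overline z))=\overline{P(z)}$. Separating the holomorphic and antiholomorphic parts, we see that $\phi(z)=\sum_{n\geq1}\widehat h(n)e(nz)$ satisfies the same relation up to an additive constant. Hence $\psi(y)=-y\frac d{dy}\phi(iy/\sqrt q)$ satisfies $\psi(1/y)=-\overline{\psi(y)}$, and decays exponentially at $0$ and $\infty$. Since
\[
\int_0^\infty\psi(y)y^{s-3/2}dy=\Big(\frac{\sqrt q}{2\pi}\Big)^{s-1/2}\Gamma(s+\tfrac12)F_h(s),
\]
the assertion follows, with $\omega=-1$.

(ii) The map $R$ exchanges $|x|<q^{-1/2}$ and $|x|>q^{-1/2}$. Hence the intervals $\delta\Omega$, $\delta\in\mathcal W$, are disjoint modulo 1, and no pole $\delta^{-1}\infty$ lies in $\Omega$. Disjointness gives \eqref{mass} and $\sum_\delta\int_\Omega|\delta'|\leq1$. For $n\geq1$ the function $|\delta'(y)|$ is a constant times $(y-\delta^{-1}\infty)^{-2}$, so $\max_C|\delta'|\ll_C\int_\Omega|\delta'|$. This gives uniform convergence and boundedness. Finally, $h=\E h_0$ satisfies $h=h_0+\mathcal Lh$, and so $h\in\HH$. \qed

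\begin{lem}\label{L8}
Let $\mathcal X$ be a closed real subspace of $L^2$, let $\chi_1,\dots,\chi_r$ be primitive characters, and let $I=(-\ep,\ep)$, $0<\ep<1/2$. Suppose that $\rho h=(h_{\chi_j}|_I)_j$ maps $\mathcal X$ onto $L^2(I)^r$. Let $\eta>0$, and assign to each $\chi_j$ a large functional equation, where the bound for $Q$ in degree $2$ may depend on all these data. Then there is a closed real subspace $\mathcal N$ of $\mathcal X\times L^2(\RR)^r$ with the following properties.

{\rm(a)} If $(h,u_1,\dots,u_r)\in\mathcal N$, then each $F_h^{\chi_j}$ is entire of finite order and satisfies the assigned equation.

{\rm(b)} If $h_n\in\ker\rho$ tends weakly to $0$, then $\operatorname{dist}((h_n,0),\mathcal N)\leq\eta\|h_n\|+o(1)$.
\end{lem}

{\it Proof.} Consider first one character $\chi$, with assigned factor $\Delta$ of degree $d$. Put $g=h_\chi$ and
\[
k_s(x)=\Gamma(\tfrac32-s)(2\pi ix)^{s-3/2},\qquad \ell_s(x)=\sum_{n\geq1}n^{1/2-s}e(-nx).
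\]
Hurwitz's formula states that the continuation of $\ell_s(x)$ equals $\sum_{m\in\ZZ}k_s(x+m)$ for $\si<1/2$. Moreover, $\ell_s(x)-k_s(x)$ is holomorphic for $\si<3/2$ and of polynomial growth in vertical strips, uniformly for $|x|\leq1/2$. Hence
\[
N_1(s)=\int_{-1/2}^{1/2}g(x)\big(\ell_s(x)-1_I(x)k_s(x)\big)dx
\]
is holomorphic for $\si<3/2$, and equals $\int_{\RR\setminus I}gk_s$ for $\si<1/2$. By Parseval's formula,
\begin{equation}\label{right}
F_h^\chi(s)=N_1(s)+\int_Igk_s\,dx\qquad(1<\si<3/2).
\end{equation}
For $u\in L^2(\RR)$, the function $N(s)=N_1(s)-\int_{\RR\setminus I}uk_s\,dx$ is holomorphic for $\si<1$. Define
\[
\mathcal Bu(t)=\int_\RR u(x)k_{1+it}(x)dx,\qquad\mathcal K(h,u)(t)=\Delta(1+it)\overline{N(it)},
\]
where the first integral is taken in the sense of the Mellin--Plancherel theorem. We have $k_{1+it}(\pm x)=m_\pm(t)x^{-1/2+it}$ for $x>0$, with $|m_+|^2+|m_-|^2=1$. Thus $\mathcal B$ is bounded and maps $L^2(\RR)$ onto itself.

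\smallskip
Next, $N(it)=\int_{\RR\setminus I}(g-u)k_{it}\,dx$. With $x=\pm e^y$, this is a sum of two terms, each equal to a function $O(1+|t|)$ times the Fourier transform of
\[
e^{-y/4}1_{y>\log\ep}\cdot(g-u)(\pm e^y)e^{-y/4}.
\]
The norm of $(g-u)(\pm e^y)e^{-y/4}$ in $L^2(\log\ep,\infty)$ is $O(\|h\|+\|u\|)$, since $g$ is periodic. As $\Re\mu_j>0$, we also have $\Delta(1+it)\ll Q^{-1}(1+|t|)^{-d/2}$ for all real $t$. Therefore $\mathcal K$ is a bounded operator into $L^2(\RR)$, of norm $O(1/Q)$. If $d>2$ it is compact, because a Fourier transform between two bounded multipliers vanishing at infinity is a norm limit of Hilbert--Schmidt operators.

\smallskip
We claim that the equations
\begin{equation}\label{sys}
(g-u)|_I=0,\qquad\mathcal Bu-\mathcal K(h,u)=0
\end{equation}
imply the conclusion of (a). Indeed, $\Delta$ is holomorphic for $\si\leq1$, so
\[
G(s)=N(s)+\Delta(s)\overline N(1-s)
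\]
is holomorphic for $0<\si<1$. As $\si\to1^-$ it tends, locally in $L^2$, to
\[
N_1(1+it)-\mathcal B(u1_{\RR\setminus I})+\mathcal K(h,u)=N_1(1+it)+\mathcal B(g1_I).
\]
By \eqref{right}, $F_h^\chi$ has the same limit as $\si\to1^+$. By Morera's theorem, $G$ is the continuation of $F^\chi_h$. Since $\Delta(s)\overline\Delta(1-s)=1$, we have $G(s)=\Delta(s)\overline G(1-s)$, which continues $G$ to an entire function. For $1/4\leq\si\leq5/4$ the Cauchy--Schwarz inequality gives $G(s)\ll(1+|t|)^c|\si-1|^{-1/2}$, and the mean value inequality removes the last factor in the interior of this strip. So $G$ has finite order, and the claim follows.

\smallskip
Now let $\Lambda(h,u_1,\dots,u_r)$ be the vector of the left hand sides of \eqref{sys} for all the $\chi_j$, and put $\mathcal N=\ker\Lambda$. Write $\Lambda=\Lambda_0+\Lambda_1+\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ collect the operators $-\mathcal K$ of degree $2$ and of degree $>2$, respectively. Since $\rho$ and $\mathcal B$ are onto, so is $\Lambda_0$; let it have a right inverse of norm $c$. If the $Q$ in degree 2 are large, then $2c\|\Lambda_1\|\leq\min(1,\eta)$, and $\Lambda_0+\Lambda_1$ has a right inverse $S$ of norm at most $2c$. As $\Lambda_2$ is compact, $\Lambda S$ is a Fredholm operator, and hence $\Lambda$ has closed range.

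For $h_n$ as in (b) we have $\Lambda_0(h_n,0)=0$. The vectors $v_n=(h_n,0)-S\Lambda_1(h_n,0)$ lie within $\eta\|h_n\|$ of $(h_n,0)$ and tend weakly to 0. Moreover, $\Lambda v_n=\Lambda_2v_n\to0$ in norm. Since the range is closed, $\operatorname{dist}(v_n,\mathcal N)\to0$. \qed

\section{Proof of Theorem 1 and of the Corollary}

For the moment let $D$ be any positive integer. Let $F$ be as in the definition of rigidity, with $\theta_F=0$. If $\psi$ is a character whose modulus divides $D$, polynomial splitting shows that $F^\psi$ is $F^{\psi^*}$ times a non-zero Dirichlet polynomial.

\smallskip
As in \cite{I}, we first note that every $F^{\chi^*}$ has degree at least 2. Otherwise let $\chi_0$ be the principal character to the modulus of $\chi^*$. By (KP), $F^{\chi_0}$ is a Dirichlet polynomial or a combination of shifted Hurwitz zeta functions, and so it is $O(t^{1/2-\si})$ for $\si<0$. But it is a non-zero element of $\M_{2,0}$, contrary to \eqref{asy} and Lemma \ref{L1}.

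\smallskip
For $p^e\|D$, the functions modulo $p^e$ are spanned by the constant 1 and by the functions $n\mapsto\psi(n/p^j)$ supported on $p^j\|n$, where $0\leq j<e$ and $\psi$ is a character (mod $p^{e-j}$). By the Chinese remainder theorem and splitting, for every integer $b$ we therefore have
\begin{equation}\label{dec}
F(s,b/D)=\sum_{k,\psi}c_{k,\psi}k^{-s}F^\psi(s)\in\M.
\end{equation}
Here $k|D$, the modulus of $\psi$ divides $D$, and $\sum_\psi c_{1,\psi}\psi(n)=e(-bn/D)$ for $(n,D)=1$. By Lemma \ref{L5}, $F(s,a/D)\in\M_{2,0}$ whenever $a/D$ is linked.

\smallskip
Suppose that some $F^{\chi^*}$ has type $(d,\theta)\neq(2,0)$. On the functions on $\mathcal U=(\ZZ/D\ZZ)^*$, let $\Pi$ be the orthogonal projection onto the span of the characters whose twists have this type. Let $S\subset\mathcal U$ be the set of classes containing an $n$ with $a(n)\neq0$; it is not empty, by splitting. For a function $\phi$ on $\mathcal U$, the series $\sum_{(n,D)=1}a(n)\phi(n)n^{-s}$ lies in $\M$, and its component in $\M_{d,\theta}$ is obtained on replacing $\phi$ by $\Pi\phi$. Hence, by Lemma \ref{L1}, if $\phi$ vanishes on $S$ then so does $\Pi\phi$.

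Now $\Pi$ is the convolution with a function on $\mathcal U$. Taking for $\phi$ the indicator functions of the points outside $S$, we see that this function is supported on the subgroup
\[
K=\{h\in\mathcal U:\ hS=S\}.
\]
Thus $\Pi$ commutes with restriction to the cosets of $K$. Fix $n_0\in S$; then $\Pi$ fixes $\chi1_{n_0K}$.

Let $a/D$ be linked and put $\phi_a(n)=e(-an/D)$. The component of \eqref{dec} in $\M_{d,\theta}$ vanishes for $b=a$. Looking at the coefficients with $(n,D)=1$, we find that $\Pi\phi_a$ vanishes on $S\supset n_0K$. Hence $\langle\phi_a,\chi1_{n_0K}\rangle=\langle\Pi\phi_a,\chi1_{n_0K}\rangle=0$, that is,
\begin{equation}\label{per}
\sum_{h\in K}\overline\chi(h)e(-an_0h/D)=0\qquad\text{for every linked }a/D.
\end{equation}
If $D$ is square-free and admissible, this contradicts Lemma \ref{L6} with $D_0=1$. Theorem 1 follows. \qed

\medskip
We turn to the Corollary. The group $\G_q$ contains $(a,c)\mapsto(a,c+q_1a)$. Suppose that $(a,D)=1$ and
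\begin{equation}\label{link}
D\equiv r\pmod{q_1a},\qquad a\equiv a'\pmod r,\qquad D\equiv r\pmod{q_1a'}.
\end{equation}
Then an element of $\G_q\cap SL_2(\ZZ)$ sends $(a,D)\mapsto(a,r)\mapsto(a',r)\mapsto(a',D)$. If $a\not\equiv a'\pmod D$ it does not fix $\infty$, so $a/D$ is linked. The choice $a=1$, $a'=-1$ covers all $D\geq3$ with $D\equiv\pm1,\pm2\pmod{q_1}$. If $q_1|D$, then $1/D$ is a cusp. For $D\leq2$ there is nothing to prove. This gives the first assertion.

\smallskip
Fix $a\geq1$ and $1\leq r\leq q_1a$ with $(a,r)=1$, and let $D\equiv r\pmod{q_1a}$. By \eqref{link}, $a/D$ is linked if $D\equiv r\pmod\ell$ for some prime $\ell\equiv a\pmod r$ with $q_1a<\ell<D$. The sum of the reciprocals of the primes $\ell\equiv a\pmod r$ diverges. Hence, for fixed $a$, the $D$ coprime to $a$ for which $a/D$ is not linked have density 0. By the prime number theorem for progressions, the same holds within the primes. Taking $a=1$ gives the assertion about primes.

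Fix $m\geq1$, and let $\mathcal D(m)$ be the set of $D_1$ for which the numerators of the linked fractions $a/(mD_1)$ miss some reduced class (mod $m$). Apply the above to $J$ primes $a\nmid m$ in each class. Apart from a set of density 0, any $D_1\in\mathcal D(m)$ is divisible by all the $J$ primes of some class. As $J$ is arbitrary, $\mathcal D(m)$ has density 0.

Now fix $y$ and write $D=D_0D_1$, where $D_0$ collects the prime factors up to $y$. Outside a set of upper density $O(1/y)$, the integer $D_1$ is square-free and $D_0$ is bounded in terms of $y$. Outside a further set of density 0, we also have $D_1\notin\mathcal D(m)$ for all $m|D_0$. Given $\chi$ (mod $D$), let $m$ be the part of its conductor dividing $D_0$. The hypotheses on $F$ pass to the divisor $mD_1$ of $D$. If $F^{\chi^*}$ were not of type $(2,0)$, then \eqref{per} for this modulus would contradict Lemma \ref{L6}. So $D$ is rigid, and the Corollary follows on letting $y\to\infty$. \qed

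\section{Proof of Theorem 2}

We first check that an odd prime $p<q/2$ with $p\nmid q$ is not admissible. An odd word sends $a/p$ to $\infty$ or to a reduced fraction whose denominator is divisible by $q$. For even words, suppose that $|c|<q|a|/2$. Then $V^l$, $l\neq0$, produces $c'$ with $|c'|>q|a|/2>|c|$. Next $T^k$, $k\neq0$, produces $a'$ with $|a'|>(1-2/q)|c'|\geq2|c'|/q$, which restores the inequality. So an even word which is not a translation strictly increases the denominator of $a/p$.

\smallskip
Now let $p$ be any non-admissible odd prime. Then each $a/p$, $1\leq a<p$, is equivalent under $\G_q$ to a point of $\Omega$. To see this, represent $R$ by $(a,c)\mapsto(c/\sqrt q,a\sqrt q)$. The orbit of $(a,p)$ lies in $\ZZ^2\cup(q^{-1/2}\ZZ\times q^{1/2}\ZZ)$, and $ac\neq0$ throughout since $a/p$ is not a cusp. Applying $R$ at a point with $|x|<q^{-1/2}$ decreases the positive integer $c^2$. After finitely many translations and such steps we thus reach the closure of $\Omega$. The endpoints are fixed by conjugates of $R$, and are excluded because $a/p$ is not linked. So $\delta_a(a/p)\in\Omega$ for some $\delta_a$, and we take $\delta_a$ to be the identity if $a/p\in\Omega$. These $p-1$ points are distinct, again because no $a/p$ is linked.

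\smallskip
Let $\Av h(x)=p^{-1}\sum_{b\,(\mathrm{mod}\,p)}h(x+b/p)$ and
\[
\mathcal X=\{h\in\HH:\ \Av h=0\}.
\]
For $h\in\mathcal X$ the coefficients of $F_h$ vanish at the multiples of $p$, so $F_h$ splits polynomially with $F_p=1$. We verify the hypothesis of Lemma \ref{L8} for the non-principal characters (mod $p$). Let $I=(-\ep,\ep)$, with $\ep$ small in terms of $p$ and $q$, and put
\[
I_a=\delta_a(a/p+I),\qquad I^*=I+p^{-1}\ZZ,\qquad J=[\tfrac1{10},\tfrac9{10}]\setminus\bigcup_aI_a.
\]
The $I_a$ are disjoint subintervals of $\Omega$ of length less than $1/p$, and $J$ does not meet $I^*$. Let $m(x)$ be the number of $b$ (mod $p$) with $x+b/p\in J$. At most $2p/\sqrt q$ of the points $a/p$ lie outside $\Omega$. Hence for $x\notin I^*$ and $q\geq900$
\[
m(x)\geq\lfloor4p/5\rfloor-2p/\sqrt q\geq3p/5.
\]

We have
\[
\|\mathcal Lh\|^2=\int_0^1|h(y)|^2\sum_{|y+k|>q^{-1/2}}\frac{dy}{q(y+k)^2},
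\]
which is $O(\|h\|^2/q)$ if $h$ is supported in $J$ or outside $\Omega$. Thus for large $q$, with an absolute constant,
\begin{equation}\label{small}
\|\E h_0-h_0\|\ll q^{-1/2}\|h_0\|\qquad(h_0\in L^2(J)).
\end{equation}
Similarly, every $h\in\HH$ satisfies
\begin{equation}\label{cusp}
\int_I|h|^2dx=\int_{|y|>1/(q\ep)}|h(y)|^2\frac{dy}{qy^2}\ll\ep\|h\|^2.
\end{equation}

Let $\Av_0h$ be $\Av h$ outside $I^*$ and $0$ on $I^*$. For a function $\phi$ of period $1/p$ vanishing on $I^*$, put $S\phi=p\phi1_J/m$. Then $\Av S\phi=\phi$ and $\|S\phi\|\leq2\|\phi\|$. By \eqref{small}, $\Av_0\E S$ differs from the identity by $O(q^{-1/2})$, so it is invertible for $q\geq q_0$. For $h\in\HH$ define
\[
\mathcal Qh=h-\E S(\Av_0\E S)^{-1}\Av_0h.
\]
Then $\mathcal Qh\in\HH$, $\Av_0\mathcal Qh=0$ and $\|\mathcal Qh-h\|\ll\|\Av_0h\|$. Moreover $\mathcal Qh=h$ on each $I_a$, and hence on each $a/p+I$ with $1\leq a<p$.

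\smallskip
Given $v=(v_a)\in L^2(I)^{p-1}$, choose $h_0$ supported on $\bigcup I_a$ so that $\E h_0(a/p+x)=v_a(x)$ on $I$, and put $h_v=\mathcal Q\E h_0$. Then $\|h_v\|\ll_{p,q}\|v\|$ uniformly in $\ep$. Consider the map
\[
\Theta v=\Big(\big((h_v)_\chi|_I\big)_{\chi\neq\chi_0},\ p\Av h_v|_I\Big)
=\Big(\Big(\frac1{\tau(\overline\chi)}\sum_a\overline\chi(a)v_a\Big)_{\chi\neq\chi_0},\ \sum_av_a+h_v|_I\Big).
\]
By \eqref{cusp}, it differs by $O_{p,q}(\sqrt\ep)$ from the action of a fixed invertible matrix. So for small $\ep$ it is invertible, with inverse bounded independently of $\ep$. When the last coordinate of $\Theta v$ is zero, we have $h_v\in\mathcal X$. Hence $\rho$ maps $\mathcal X$ onto $L^2(I)^{p-2}$, as required.

\smallskip
It remains to find an element of $\mathcal N$ with enough non-zero coefficients. For $p\nmid n$ let $e_n(x)=e(nx)$ and
\[
g_n=e_n1_J-S\Av(e_n1_J).
\]
Then $\Av g_n=0$. Since $\Av e_n=0$, we have $|S\Av(e_n1_J)|\leq(p-m)/m\leq2/3$ on $J$. Therefore $\|g_n\|\leq5/3$ and $\Re\,\widehat{g_n}(n)\geq|J|/3\geq1/4$. By \eqref{small}, $g_n^*=\mathcal Q\E g_n$ is within $O(q^{-1/2})$ of $g_n$, and it vanishes on each $a/p+I$, $1\leq a<p$. Put
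\[
h_n=g_n^*-h_v,\qquad v=\Theta^{-1}(0,g_n^*|_I).
\]
Then $h_n\in\mathcal X$ and $\rho h_n=0$, and $\|h_v\|\ll_{p,q}\sqrt\ep$ by \eqref{cusp}. If $q_0$ is a large absolute constant and $\ep$ is small, we get $\|h_n\|\leq2$ and $|\widehat{h_n}(n)|\geq1/5$. Moreover, $h_n$ is the image of $e_n$ under a fixed bounded real-linear operator, so it tends weakly to 0.

Apply Lemma \ref{L8} with $\eta=1/20$. By (b), for every large $n$ coprime to $p$ the functional $\widehat h(n)$ does not vanish identically on $\mathcal N$. By Baire's theorem, some element of $\mathcal N$ has $\widehat h(n)\neq0$ for all these $n$. Then $F=F_h$ is saturated (mod $p$) and its twists are non-zero. Lemmas \ref{L7}(i) and \ref{L8}(a) give the other properties. The last assertion of the theorem now follows from Theorem 1. \qed

\medskip
If $Q$ is taken large in all the assigned equations, then $\Lambda_2$ can be absorbed into $\Lambda_1$ in Lemma \ref{L8}, and (b) holds without the term $o(1)$. We may then have $a(n)\neq0$ for all $n$ coprime to $p$. In particular, there are counterexamples with $a(1)=1$.

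\section{Proof of Theorem 3}

Since $\chi$ is primitive, $D\not\equiv2\pmod4$.

\smallskip
(i) Let $\theta_F=0$. Take a reduced fraction $a/c$, with $c\not\equiv2\pmod4$ if $q=4$. If $|c|>1$, a power of $T$ gives $0<|a|\leq|c|/2$, and then a power of $V$ gives a new denominator $c'\equiv c\pmod q$ with $|c'|\leq q|a|/2$. We have $|c'|<|c|$, because equality would force $q=4$ and $|c|=2$. So we arrive at $c=0$ or $|c|=1$, and $a/c$ is a cusp. Since $F^\chi$ is a linear combination of the $F(s,a/D)$ with $(a,D)=1$, Lemma \ref{L5}(i) proves the assertion if $F^\chi$ has degree at least 2.

\smallskip
To exclude smaller degrees we need the leading term at a cusp $x=a/c$ with $q|c$ and $c>0$. The above process gives an even word sending $x$ to $\infty$, which reaches $\infty$ only at its last letter $R$. (If $|c|=1$ occurs, then $q=1$, and we finish with $a=1$ and $V^{\pm1}$.) This word sends $x+z$ to $-\overline a/c-1/(c^2z)$, where $a\overline a\equiv1\pmod c$. Dropping the last letter, we may apply Lemma \ref{L3} with
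\[
x'=0,\qquad A=c^2/q,\qquad B=\overline ac,\qquad H=A^{-s}\overline F.
\]
Choose $W$ with $\widetilde W(2)=1$. By \eqref{J}, for $\xi=m/c^2$ with $m\geq1$,
\begin{equation}\label{lead}
\lim_{Y\to\infty}Y^{-1}J_Y(f_F(x+\cdot),W)=\kappa_x\,a(m)e(m\overline a/c),
\end{equation}
where $\kappa_x\neq0$ does not depend on $m$.

Take $c=qD^2$ and $x_b=1/c+b/D=(1+bqD)/c$; the inverse of the numerator is $1-bqD$. For a residue $r$ (mod $D$) put
\[
\phi_r(z)=\sum_{n\equiv r\,(\mathrm{mod}\,D)}a(n)e\big(-n(1/c+z)\big)=\frac1D\sum_{b\,(\mathrm{mod}\,D)}e(rb/D)f_F(x_b+z).
\]
By \eqref{lead},
\begin{equation}\label{class}
\lim_{Y\to\infty}Y^{-1}J_Y(\phi_r,W)=a(m)e(m/c)\,\frac1D\sum_{b\,(\mathrm{mod}\,D)}\kappa_{x_b}e\big((r-m)b/D\big).
\end{equation}
Choose $j$ such that the last sum is non-zero when $r-m\equiv j$. Let $S$ be the set of all classes (mod $D$), reduced or not, containing an $n$ with $a(n)\neq0$. Since $F^\chi\neq0$, it contains a reduced class.

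Suppose that $F^\chi$ has degree less than 2. If $(r,D)=1$, then (KP) and Hurwitz's formula show that, for small $z>0$, $\phi_r(z)$ is a multiple of some $z^{i\theta-1}$ plus a function analytic at $0$. So the limit \eqref{class} vanishes for such $r$. It also vanishes for $r\notin S$, since then $\phi_r=0$. Hence $S+j$ is contained in the set of non-reduced classes of $S$. This is impossible, as that set has fewer elements than $S$.

\medskip
(ii) Let $a_0=(D-1)/2$ if $D$ is odd, and $a_0=D/2-1$ if $4|D$. Then $x_0=a_0/D$ is reduced, $1/4\leq x_0<1/2$, and $x_0\geq9/20$ if $D\geq17$. By our hypotheses, $x_0\in\Omega$.

No non-empty word $\delta\in\mathcal W$ sends $x_0$ to a reduced fraction with denominator $D$. Indeed $|\delta'(x_0)|<1$, because $R$ is only applied at points with $|x|>q^{-1/2}$. On the other hand, an even word joining two reduced fractions with denominator $D$ has $|\delta'|=1$ there, being in $SL_2(\ZZ)$. An odd word sends $(a_0,D)$ to a vector $(D_1,qa_1)$ with $(a_1,D_1)=1$ and $D_1\equiv D\pmod q$, whose entries have greatest common divisor $(q,D)$. If it joins two such fractions, then $|\delta'|=q/(q,D)^2$. The same holds for $\delta^{-1}$, so again $|\delta'|=1$.

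\smallskip
For $v\in L^2(-2\ep,2\ep)$ put $h_0(x_0+x)=v(x)$ and $h=\E h_0$. By \eqref{mass}, uniform convergence and the previous paragraph, the restriction of $h_\chi$ to $(-2\ep,2\ep)$ is
\[
\overline\chi(a_0)\tau(\overline\chi)^{-1}v+o(\|v\|)\qquad(\ep\to0).
\]
So for small $\ep$ this restriction map has a bounded right inverse $L^2(-2\ep,2\ep)\to\HH$. In particular, Lemma \ref{L8} applies with $\mathcal X=\HH$.

Let $h_n$ be the image of $v_n(x)=e(nx)1_{(\ep,2\ep)}(x)$ under the right inverse. Then $h_n\in\ker\rho$ tends weakly to 0, and $\int(h_n)_\chi\overline{v_n}\,dx=\ep$. The Fourier coefficients of $v_n$ of index $\leq0$ tend to 0 in $\ell^2$, so
\[
\sum_{m\geq1}|\chi(m)\widehat{h_n}(m)|^2\geq\ep-o(1).
\]
By Lemma \ref{L8}(b) with $\eta$ small enough, some element of $\mathcal N$ has $F_h^\chi\neq0$. By Lemmas \ref{L7}(i) and \ref{L8}(a), $F=F_h$ has the required properties. \qed

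\medskip
Finally, for $q=5$ the points $\pm1/4=V^{\pm1}(\mp1)$ are cusps. By Lemma \ref{L5}(i), twisting by the primitive character (mod 4) cannot raise the degree, as stated in the introduction.

\end{document}
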